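\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\eps{\varepsilon}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
}

\title{Miller--Morita--Mumford classes as counts of singular level curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study bundles of closed oriented surfaces equipped with a function that has only Morse and birth-death critical points on the fibers. Every surface bundle carries such a function. For every $k\geq 1$ we express the $k$th Miller--Morita--Mumford class as a count, with explicit universal weights, of the level curves passing through $2k+1$ saddles. In large genus no other class of the same degree, up to a factor, is a count of level curves, and the weights can be made independent of the position of the curve in the fiber if and only if $k$ is odd.
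\end{abstract}

\section{Introduction}

\subsection{A family of functions on surfaces}

Fix an integer $k\geq 1$. A {\em family of functions of genus $g$} is a pair of smooth maps
$$
B\stackrel{\pi}{\longleftarrow}E\stackrel{F}{\longrightarrow}\R
$$
with the following properties.

\begin{enumerate}
\item The base $B$ is a closed oriented manifold of dimension $2k$.
\item The map $\pi$ is an oriented bundle of closed connected surfaces of genus~$g$.
\end{enumerate}

We write $E_b$ for the fiber over $b$, $F_b$ for the restriction of $F$ to $E_b$, and $f=(F,\pi)\colon E\to\R\times B$. A {\em critical point} always means a critical point of some $F_b$.

Let $T\to E$ be the bundle of planes tangent to the fibers and $e$ its Euler class. The {\em Miller--Morita--Mumford classes} \cite{Miller,Morita} are
$$
e_i=\pi_*(e^{i+1})\in H^{2i}(B,\Q).
$$
A rational cohomology class is determined by its values on closed oriented manifolds~\cite{Thom}. Hence, to study $e_k$, it is enough to consider bases of dimension $2k$ and the number $e_k[B]$.

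\subsection{The signature formula: a motivation}

A Thom polynomial relates characteristic classes to the locus of {\em points} where a map has a given singularity. Saeki~\cite{Saeki} developed a parallel theory for entire singular {\em fibers}. Saeki and Yamamoto~\cite{SY1} proved that {\em the signature of a closed oriented $4$-manifold is the algebraic number of fibers of one particular type, called ${\rm III}^8$, of any stable map to a $3$-manifold}; see~\cite{SY2} for the corresponding cohomology class. A fiber of this type is a curve with three double points.

For a surface bundle over a surface we have $e_1[B]=3\,{\rm sign}(E)$. Applied to $f$, their theorem therefore computes $e_1$ by counting level curves of the functions $F_b$ with three saddles. This raises two questions, which to our knowledge have not been answered in the literature. Can the higher classes $e_k$ be computed by counting singular level curves? Which characteristic classes of surface bundles can be computed in this way? We answer the first question in every positive genus and the second in the stable range.

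Two earlier constructions are close to ours. For bundles of {\em circles}, Kazarian~\cite{Kaz1,Kaz2} expressed the powers of the Euler class through the singularities of a function on the total space. For bundles of surfaces, Igusa~\cite{Igusa} localized the Miller--Morita--Mumford classes to the critical set of a function and computed them on families of ribbon graphs, which are spines of the punctured fibers. We use the same localization. We also use Kontsevich's form on the space of polygons~\cite{Kon} and its evaluation as an average sign of permutations, which is due to Igusa~\cite{Igusa} and Mn\"ev and Sharygin~\cite{MS}. The new step is to carry these forms along the space of all regular level curves.

\subsection{Singularity types}

A {\em level curve} is a connected component of a set $F_b^{-1}(y)$. It is {\em regular} if it contains no critical point. A regular level curve is a circle, and we orient it so that the smaller values of $F$ lie on its left. A critical point is a {\em birth-death point} if $F_b={\rm const}\pm x_1^2+x_2^3$ in suitable coordinates. The words {\em minimum}, {\em maximum} and {\em saddle} refer to nondegenerate critical points.

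\begin{definition}\label{Def:adm}
A family of functions is {\em admissible} if the following conditions hold.
\begin{enumerate}
\item Every critical point is nondegenerate or a birth-death point.
\item The fiberwise differential of $F$ is transverse to the zero section of $T^*$.
\item A level curve contains at most $2k+1$ critical points. If it contains exactly $2k+1$, then they are saddles, and their critical values $v_0,\dots,v_{2k}$, continued to the nearby fibers, give local coordinates $v_1-v_0,\dots,v_{2k}-v_0$ on~$B$.
\end{enumerate}
A level curve with $2k+1$ critical points is called {\em special}.
\end{definition}

We will see in Section~\ref{Ssec:marking} that special curves are finite in number.

\begin{proposition}\label{Prop:exist}
Every surface bundle over $B$ carries an admissible function. Given finitely many disjoint sections, the function can be chosen equal to the squared norm $|v|^2$ on disjoint tubular neighborhoods of these sections.
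\end{proposition}

\paragraph{Proof.}
We use the following case of the extension theorem of Eliashberg and Mishachev~\cite{EM}: a function defined near a closed subset of $E$, all of whose critical points are minima, coincides near this subset with a function on $E$ satisfying Condition~1. Condition~1 is open. By the multijet transversality theorem, a small perturbation away from the tubular neighborhoods gives Conditions~2 and~3. Indeed, the equality of $r$ critical values is a condition of codimension $r-1$ on $b$, and each degenerate point among them adds~$1$ to the codimension. An extremum is a level curve by itself. \qed

\begin{remark}
Thus admissibility puts no restriction on the bundle. It does restrict the function: we make no claim about functions with more degenerate critical points.
\end{remark}

\subsection{Special curves and their weights}

Let $\Gamma\subset F_b^{-1}(y)$ be a special curve. Number its saddles $z_0,\dots,z_{2k}$ so that the coordinates $v_1-v_0,\dots,v_{2k}-v_0$ are positively oriented. Any two such numberings differ by an even permutation.

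A {\em state} is a vector $s=(s_0,\dots,s_{2k})\in\{\pm1\}^{2k+1}$. Near each saddle $z_i$, replace the cross $F_b=y$ by two disjoint arcs, pushed to the side $F_b>y$ if $s_i=1$ and to the side $F_b<y$ if $s_i=-1$. The result is a union $\Gamma_s$ of disjoint oriented circles in $E_b$.

\begin{definition}
A circle $C$ of $\Gamma_s$ is {\em complete} if it passes by every saddle; it then passes by each saddle once or twice. Choose one passage for each saddle and read the numbers of the saddles along $C$. We obtain a permutation of $0,\dots,2k$, whose sign does not depend on the starting point because $2k+1$ is odd. We denote by $\sigma(C)$ the average of this sign over all choices of passages.
\end{definition}

\begin{definition}
Let $C$ be an oriented embedded circle in a surface of genus $g\geq1$. We set $\eps(C)=1$ if $C$ bounds a disc on its left, $\eps(C)=-1$ if it bounds a disc on its right, and $\eps(C)=0$ if it bounds no disc.
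\end{definition}

\begin{definition}\label{Def:weights}
The {\em weight} and the {\em intrinsic weight} of $\Gamma$ are
\begin{align*}
w(\Gamma)&=(-1)^{k+1}\frac{k!}{(2k)!}\sum_s s_0\cdots s_{2k}\sum_{C}\eps(C)^{k+1}\,\sigma(C),\\
w^\circ(\Gamma)&=(-1)^{k+1}\frac{k!}{(2k)!}\sum_s s_0\cdots s_{2k}\sum_{C}\sigma(C),
\end{align*}
where $s$ runs over all states and $C$ over the complete circles of $\Gamma_s$.
\end{definition}

\subsection{Counting rules}

Let $\Gamma\subset E_b$ and $\Gamma'\subset E'_{b'}$ be level curves in two admissible families.

\begin{definition}
The curves are {\em intrinsically equivalent} if there is a diffeomorphism from a neighborhood of $\Gamma$ in $E$ to a neighborhood of $\Gamma'$ in $E'$ that takes $\Gamma$ to $\Gamma'$, covers a local diffeomorphism of the bases, preserves the orientations of the bases and of the fibers, and takes $F$ to $F'$ up to an additive constant.

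They are {\em ambiently equivalent} if this diffeomorphism can be chosen so that its restriction to a neighborhood of $\Gamma$ in $E_b$ extends to a diffeomorphism $E_b\to E'_{b'}$.
\end{definition}

\begin{definition}
An {\em ambient} (respectively, {\em intrinsic}) {\em counting rule} in genus $g$ assigns a rational number to each ambient (respectively, intrinsic) equivalence class of level curves. We require that, in each admissible family of genus $g$, only finitely many level curves receive a nonzero number. The rule {\em computes} a characteristic class $c$ of degree $2k$ if the sum of these numbers equals $c[B]$ for every such family.
\end{definition}

A rule may involve level curves of any kind, including those with birth-death points. Every intrinsic rule is an ambient one. Extended by zero to the nonspecial curves, $w$ is an ambient rule and $w^\circ$ is an intrinsic rule.

\subsection{Main results}

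The first result applies to all Miller--Morita--Mumford classes.

\begin{theorem}\label{Thm:all}
For every $k\geq1$ and every admissible family of genus $g\geq1$ we have
$$
e_k[B]=\sum_{\Gamma\ {\rm special}}w(\Gamma).
$$
\end{theorem}

The weight $w(\Gamma)$ depends on which circles near $\Gamma$ bound discs in the fiber. For odd $k$ this information is not needed.

\begin{theorem}\label{Thm:odd}
For every odd $k$ and every admissible family of genus $g\geq0$ we have
$$
e_k[B]=\sum_{\Gamma\ {\rm special}}w^\circ(\Gamma).
$$
\end{theorem}

Some weights are computed in the appendix. For $k=1$ we recover the coefficients of the Saeki--Yamamoto formula.

A state has at most two complete circles. So Theorem~\ref{Thm:all} implies that every admissible function on a bundle of positive genus has at least
$$
\frac{(2k)!}{4^{k+1}\,k!}\;\bigl|e_k[B]\bigr|
$$
level curves with $2k+1$ saddles.

The last result shows that in large genus these two theorems account for all the classes that can be counted.

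\begin{theorem}\label{Thm:only}
For every $k\geq1$ there is a number $g_0$ such that the following holds for all $g\geq g_0$. Let $c\neq0$ be a rational characteristic class of degree $2k$ of oriented surface bundles of genus $g$.
\begin{itemize}
\item[(a)] The class $c$ is computed by an ambient counting rule if and only if it is a multiple of $e_k$.
\item[(b)] The class $c$ is computed by an intrinsic counting rule if and only if it is a multiple of $e_k$ and $k$ is odd.
\end{itemize}
\end{theorem}

\section{Computations on the space of level circles}

\subsection{Circle bundles with marked points}\label{Ssec:circles}

Consider a smooth oriented circle bundle over a manifold $Y$. A metric of total length~$1$ on its fibers makes it a principal $\R/\Z$-bundle. If $A$ is a connection form, with integral~$1$ over the fibers, then the {\em Euler form} $\omega=-dA$ represents the Euler class.

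\begin{definition}
A {\em marking} assigns to each point of $Y$ a formal combination of points of its fiber, which can be written locally as $\sum\theta_\alpha[m_\alpha]$. Here the {\em marks} $m_\alpha$ are finitely many pairwise disjoint smooth sections, and the {\em masses} $\theta_\alpha$ are smooth nonnegative functions with positive sum.
\end{definition}

Divide the masses by their sum, so that $\sum\theta_\alpha=1$. Let $u$ be a local fiber coordinate, and let $\beta$ be the function on $\R/\Z$ equal to $x-\frac12$ for $0<x<1$. The {\em connection of the marking} is
$$
A=du-\sum_\alpha\theta_\alpha\,dm_\alpha+\sum_{\alpha\neq\gamma}\beta(m_\alpha-m_\gamma)\,\theta_\alpha\,d\theta_\gamma .
$$
This form does not change if we add the same function on $Y$ to $u$ and to all the $m_\alpha$. A mark contributes nothing at a point where its mass vanishes, since the differential of the mass vanishes there too. Thus $A$ depends only on the marking and on the metric.

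\begin{lemma}\label{Lem:polygon}
Choose $u$ so that the marks satisfy $0<m_1<m_2<\dots<1$. Then
\begin{equation}\label{Eq:polygon}
\omega=-\sum_{\alpha<\gamma}d\theta_\alpha\wedge d\theta_\gamma .
\end{equation}
\end{lemma}

Up to sign, this is the form used in~\cite{Kon}.

\paragraph{Proof.}
We have
$$
dA=-\sum_\alpha d\theta_\alpha\wedge dm_\alpha
+\sum_{\alpha,\gamma}\theta_\alpha(dm_\alpha-dm_\gamma)\wedge d\theta_\gamma
+\sum_{\alpha\neq\gamma}\beta(m_\alpha-m_\gamma)\,d\theta_\alpha\wedge d\theta_\gamma .
$$
The first two sums cancel, because $\sum\theta_\alpha=1$ and $\sum d\theta_\alpha=0$. In the third, $\beta(m_\alpha-m_\gamma)=m_\alpha-m_\gamma\pm\frac12$, with the plus sign for $\alpha<\gamma$. The terms $m_\alpha-m_\gamma$ contribute zero, again because $\sum d\theta_\alpha=0$. \qed

\begin{lemma}\label{Lem:groups}
Suppose that, near a point of $Y$, the marks are divided into groups, each of which is
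\begin{itemize}
\item[(i)] a single mark, or
\item[(ii)] two marks of equal masses, or
\item[(iii)] three consecutive marks, the outer two having equal masses.
\end{itemize}
If there are at most $2k$ groups, then $\omega^k=0$.

Suppose that there are $2k+1$ groups, all of types (i) and (ii), with total masses $p_0,\dots,p_{2k}$. Then
$$
\omega^k=(-1)^k\,k!\;\sigma\;dp_1\wedge\dots\wedge dp_{2k},
$$
where $\sigma$ is the average, over all choices of one mark in each group, of the sign of the order in which the chosen marks appear on the circle.
\end{lemma}

\paragraph{Proof.}
Choose the origin of $u$ so that it does not split a group of type~(iii). In~\eqref{Eq:polygon}, the terms with both marks in the same group add up to zero. This is clear for type~(ii), and for type~(iii) with masses $a,a',a$ the sum is
$$
da\wedge da'+da\wedge da+da'\wedge da=0.
$$
With respect to all other marks, a group of type~(iii) behaves as a single mark. Hence
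$$
\omega=-\sum_{i<j}a_{ij}\,dp_i\wedge dp_j,
$$
where the $p_i$ are the total masses of the groups. The constant $a_{ij}$ is the average, over the choices of a mark in the $i$th and in the $j$th group, of the number equal to $1$ if the former precedes the latter and to $-1$ otherwise. Since $\sum dp_i=0$, the first claim follows.

Every nonzero term in the expansion of $\omega^k$ contains a product $a_{i_1j_1}\cdots a_{i_kj_k}$ with $2k$ distinct indices. The choices in different groups are independent, so this product of averages is the average of the product. It is therefore enough to prove the second claim when every group is a single mark.

Renumbering the groups multiplies both $\sigma$ and $dp_1\wedge\dots\wedge dp_{2k}$ by the sign of the permutation. So we may assume that $a_{ij}=1$ for all $i<j$. Then the terms with $i=0$ add up to zero, and the claim follows because the skew matrix with all entries $1$ above the diagonal has Pfaffian~$1$. \qed

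\begin{remark}\label{Rem:relative}
A {\em bisection} is a marking by two points of equal masses. Its connection is flat by~\eqref{Eq:polygon}. Let $Y$ be oriented of dimension $2k$, and let a bisection be given outside a compact set. Take any connection that agrees with the connection of the bisection outside a larger compact set. We call $\int_Y\omega^k$ the {\em relative Euler number}. By the Stokes formula on $Y\times[0,1]$, it depends neither on the metric nor on the connection, and it is invariant under homotopies of the bisection.
\end{remark}

\subsection{Proof of Theorems~\ref{Thm:all} and~\ref{Thm:odd}}

Let $P$ be the set of all regular level curves. Near such a curve, $f$ is a trivial circle bundle. Thus $P$ is a manifold of dimension $2k+1$, the map $P\to\R\times B$ is a local diffeomorphism, and $P$ carries a tautological oriented circle bundle. We orient $P$ by $dy\wedge{\rm vol}_B$, where $y$ is the coordinate on~$\R$.

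The manifold $P$ is not compact. We cut off two kinds of regions.

\paragraph{Collars of the extrema.}
Let $M_{\min},M_{\max}\subset E$ be the sets of minima and maxima. Both project to $B$ by local diffeomorphisms, and we orient them accordingly. Choose a small positive smooth function $r$ on $M_{\min}\cup M_{\max}$. The {\em collar} of an extremum $z$ consists of the small level circles around $z$ with $0<|y-F(z)|<r(z)$. We take $r$ so small that the diameters of these circles tend to zero as $z$ approaches the birth-death points. The circles with $|y-F(z)|=r(z)$ then form two hypersurfaces
$$
H_{\min}\cong M_{\min},\qquad H_{\max}\cong M_{\max},
$$
which are closed subsets of $P$.

\paragraph{Corners at the special curves.}
Let $\Gamma$ be a special curve. The functions $t_i=y-v_i(b)$ are coordinates on $\R\times B$ near $f(\Gamma)$. They are positively oriented, since
$$
dt_0\wedge\dots\wedge dt_{2k}=dy\wedge d(v_1-v_0)\wedge\dots\wedge d(v_{2k}-v_0).
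$$
For small $\rho$, let $W_\Gamma$ be the component of $f^{-1}\{|t_i|<\rho\mbox{ for all }i\}$ containing~$\Gamma$. By the Morse lemma with parameters, the level sets near $z_i$ are given by $x_1^2-x_2^2=t_i$. Away from the saddles they form a trivial family of arcs. Hence, over the open orthant $s_it_i>0$, the level set in $W_\Gamma$ is isotopic to~$\Gamma_s$.

Each complete circle $C$ of $\Gamma_s$ thus gives an open subset $P_{s,C}\subset P$ that projects diffeomorphically onto $\{0<s_it_i<\rho\}$. These subsets contain all the regular circles in $W_\Gamma$ that pass by every saddle. For small $\delta$, the {\em corner} is the part of $P_{s,C}$ where $\sum|t_i|<\delta$. Its boundary in $P$ is the open simplex
$$
\Delta_{s,C}=\Bigl\{\sum|t_i|=\delta\Bigr\},
$$
which we orient by $d|t_1|\wedge\dots\wedge d|t_{2k}|$.

\bigskip

Let $P'$ be the complement of all collars and corners in $P$. It is a manifold whose boundary is the disjoint union of $H_{\min}$, $H_{\max}$ and the simplices $\Delta_{s,C}$. In general it is still not compact.

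\begin{lemma}\label{Lem:main}
The tautological circle bundle over $P$ has a connection whose Euler form $\omega$ has the following properties, for $r$ and $\delta$ small enough.
\begin{itemize}
\item[(a)] The support of $\omega^k$ in $P'$ is compact.
\item[(b)] $\displaystyle\int_{H_{\min}}\omega^k+(-1)^k\int_{H_{\max}}\omega^k=e_k[B]$.
\item[(c)] $\displaystyle\int_{\Delta_{s,C}}\omega^k=(-1)^k\frac{k!}{(2k)!}\,\sigma(C)$.
\end{itemize}
\end{lemma}

Assume the lemma. Let $\lambda$ be a locally constant function on $P$ equal to $1$ on $H_{\min}$ and to $(-1)^{k+1}$ on $H_{\max}$. We apply the Stokes formula to the closed form $\lambda\omega^k$ on $P'$.

The outward direction is $-\partial_y$ along $H_{\min}$ and $\partial_y$ along $H_{\max}$. Along $\Delta_{s,C}$ it points towards $t=0$, so the boundary orientation differs from the chosen one by the factor $-s_0\cdots s_{2k}$. We get
$$
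0=-\int_{H_{\min}}\omega^k+(-1)^{k+1}\int_{H_{\max}}\omega^k
-\sum_{\Gamma,s,C}s_0\cdots s_{2k}\,\lambda(C)\int_{\Delta_{s,C}}\omega^k,
$$
that is,
\begin{equation}\label{Eq:master}
e_k[B]=(-1)^{k+1}\frac{k!}{(2k)!}\sum_{\Gamma,s,C}s_0\cdots s_{2k}\,\lambda(C)\,\sigma(C).
\end{equation}

For $g\geq1$ the function $\eps$ is locally constant on $P$. It equals $1$ on $H_{\min}$ and $-1$ on $H_{\max}$. Taking $\lambda=\eps^{k+1}$ in~\eqref{Eq:master} proves Theorem~\ref{Thm:all}. For odd $k$ we may take $\lambda=1$ in any genus, which proves Theorem~\ref{Thm:odd}. \qed

\subsection{Proof of Lemma~\ref{Lem:main}}\label{Ssec:marking}

Let $Z\subset E$ be the set of saddles and birth-death points. It is compact. We will mark the circles that pass close to $Z$ in such a way that each critical point they approach contributes one group of marks in the sense of Lemma~\ref{Lem:groups}.

\subsubsection{Local models}

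Choose a Riemannian metric on the fibers. Normalized arc length gives a metric on the level circles. At a point of $Z$ the Hessian of $F_b$ has distinct eigenvalues $\mu_+\geq0\geq\mu_-$. So the covariant Hessian has distinct eigenvalues $\mu_+>\mu_-$ on a neighborhood of $Z$. Let $\ell_+,\ell_-$ be its eigenline fields, and let $R_\pm$ be the set where $dF$ vanishes on $\ell_\pm$.

Suppose that $\mu_+(z)\neq0$ at a point $z\in Z$. Near $z$, the set $R_+$ is a smooth family of arcs, one in each fiber. These arcs are transverse to $\ell_+$, and at the critical points they are tangent to $\ell_-$. At a noncritical point of $R_+$ the level curve is tangent to $\ell_+$, hence {\em transverse to $R_+$}. The same holds with the signs exchanged. Note also that $R_+\cap R_-$ consists of critical points.

Still assuming $\mu_+(z)\neq0$, let $x_2$ be a fiber coordinate that is constant along $\ell_+$. The Morse lemma with parameters, applied on the integral curves of $\ell_+$, gives a second coordinate $x_1$ such that
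$$
F=x_1^2+\phi(b,x_2),\qquad R_+=\{x_1=0\}.
$$
A {\em box} around $z$ is a small open set $N=\{b\in U,\ |x_1|<a_1,\ |x_2|<a_2\}$, together with a small neighborhood $V$ of $f(z)$. We write $N_b=N\cap E_b$. There are arbitrarily small boxes with the following properties for all $(y,b)\in V$.

\paragraph{Saddle box.}
Here we can take $\phi=v(b)-x_2^2$ and $a_1=a_2$. The closure of $N$ contains one saddle in each fiber and no other critical point. The arcs $R_+$ and $R_-$ cross transversally at the saddle, and $F$ is strictly monotone on each of their four halves. For $y\neq v(b)$, the level set in $N_b$ consists of two arcs. Each of them meets $R_+\cup R_-$ exactly once: on $R_-$ if $y>v(b)$, and on $R_+$ if $y<v(b)$. We set $R_N=(R_+\cup R_-)\cap N$.

\paragraph{Birth-death box.}
Here $\mu_+>0$ on $N$, the third derivative of $\phi$ in $x_2$ does not vanish, and $\phi-y$ has opposite signs at $x_2=\pm a_2$. We also arrange that $a_1^2>|\phi-y|$. Then $N_b$ contains at most one point of $Z$, and $\phi-y$ has at most three zeros. The level set $x_1^2=y-\phi$ has one {\em long} component, which reaches the boundary of the box, and possibly one compact component.

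A long component without critical points is an arc that crosses $R_+$ exactly once. A compact component without critical points is an {\em oval} that crosses $R_+$ twice. An oval occurs only if $N_b$ contains a saddle and $y$ is below its critical value. We set $R_N=R_+\cap N$.

The birth-death points with $\mu_-\neq0$ are treated in the same way, with $F$ replaced by $-F$ and the roles of $R_+$ and $R_-$ exchanged.

\bigskip

In both cases $R_N$ meets the level set of $z$ only at $z$. Shrinking $V$, we may assume that $R_N\cap f^{-1}(K)$ is compact for every compact $K\subset V$.

\subsubsection{The marking}

\paragraph{Large boxes.}
Since $E$ is compact, every neighborhood of a level curve $\Gamma$ contains an open neighborhood that is a union of level curves. For each $\Gamma$, choose disjoint boxes around the points of $\Gamma\cap Z$, and call them the {\em large boxes} of~$\Gamma$. Then choose an open neighborhood $W_\Gamma$ of $\Gamma$, which is a union of level curves, such that $\overline{W}_\Gamma\cap Z$ lies in the union of the large boxes and $f(W_\Gamma)$ lies in all their sets $V$. For special $\Gamma$ we use the set $W_\Gamma$ defined above, with $\rho$ small.

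A level curve in $W_\Gamma$ has at most one point of $Z$ in each large box. Hence $W_\Gamma$ contains no special curve other than possibly $\Gamma$. Fix finitely many sets $W_\Gamma$ that cover $E$. It follows that there are finitely many special curves. We may assume from the start that their sets $W_\Gamma$ are disjoint.

\paragraph{Small boxes.}
By compactness there is $\eta>0$ with the following property. If a set of diameter less than $\eta$ meets both $Z$ and one of the chosen sets $W_\Gamma$, then it lies in one of the large boxes of $\Gamma$. We take $\eta$ so small that, if $\Gamma$ is special and this is the box of $z_i$, then $|t_i|<\rho/3$ on the set.

For each $z\in Z$ choose a {\em small box} $(N,V)$ around $z$ of diameter less than $\eta$. Choose a smooth function $\theta_z\geq0$ with compact support in $V$ and positive at $f(z)$. For $C\in P$ put
$$
D_z(C)=\theta_z(f(C))\sum_{m\in C\cap R_N}[m].
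$$
By the local models, $D_z(C)\neq0$ whenever $C$ meets a certain neighborhood $O_z\subset N$ of $z$. Cover $Z$ by finitely many sets $O_z$, and let $D$ be the sum of the corresponding $D_z$.

By transversality, the points of $C\cap R_N$ are locally smooth sections over $P$. Two such sections that meet at a point lie on the same set $R_\pm$, and so coincide near this point. Therefore $D$ is a marking on the open set where it is nonzero.

\paragraph{The groups.}
Let $C$ be a marked circle in one of the chosen sets $W_\Gamma$. All its marks lie in the large boxes of $\Gamma$.

Consider a large saddle box. On the level of $C$ it contains exactly two points of $R_+\cup R_-$. Every small box inside it gives the same mass to both points. So the marks of $C$ in this box, if any, form a group of type (i) or~(ii).

Consider a large birth-death box, say with $\mu_+>0$. The marks that are not on $R_+$ come from small saddle boxes, and only when $y$ exceeds the value of $F$ at the unique saddle of $N_b$. They are the two points reached by following the two halves of $R_-$ from this saddle up to the level $y$. Thus they are the same for all small boxes, they have equal masses, and they lie on opposite sides of $R_+$. There is no oval on such a level, so both lie on the long arc, with its point of $R_+$ between them. We regard the latter point as a mark, possibly of mass zero. Hence the marks on a long arc form a group of type (i) or~(iii). If instead $C$ is an oval, it has at most two marks altogether, and $2\leq2k$.

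By Lemma~\ref{Lem:groups}, {\em the Euler form of $D$ satisfies $\omega^k=0$ outside the sets $P_{s,C}$.}

\paragraph{A correction near the special curves.}
On $P_{s,C}$ there are $2k+1$ groups of types (i) and (ii), and the $i$th group has mass zero unless $|t_i|<\rho/3$. Let $\psi\geq0$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\chi(t)\in[0,1]$ be smooth, equal to $1$ for $\max|t_i|\leq\rho/2$ and to $0$ for $\max|t_i|\geq2\rho/3$. On $P_{s,C}$, multiply the masses in the $i$th group by
$$
1-\chi(t)+\chi(t)\prod_j\psi\bigl(|t_i|/|t_j|\bigr).
$$
This changes $D$ only on a closed subset of $P$ contained in $P_{s,C}$, and it preserves the types of the groups. We keep the notation $D$.

The group with the least $|t_i|$ is unchanged. If a circle of $P_{s,C}$ in the region $\chi\neq0$ passes close enough to $Z$, then this least $|t_i|$ is small. The circle then passes close to the $i$th saddle, so the $i$th group has positive mass. Thus there is still an open neighborhood $O$ of $Z$ such that $D$ is a marking on the set of circles meeting $O$.

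By Lemma~\ref{Lem:groups}, the form $\omega^k$ vanishes at every point of $P_{s,C}$ where some group has mass zero, because the differential of that mass vanishes too. Hence the support of $\omega^k$ for the marking $D$ lies in the union of the sets
\begin{equation}\label{Eq:cones}
\bigl\{\,|t_i|\leq\rho/3\ \mbox{ and }\ |t_i|\leq2|t_j|\ \mbox{ for all }i,j\,\bigr\}\subset P_{s,C},
\end{equation}
which are closed in $P$.

Choose an open neighborhood $O'$ of $Z$ whose closure lies in $O$. Using a partition of unity, choose a connection over the whole of $P$ that equals the connection of $D$ on the circles meeting $O'$. From now on $\omega$ is its Euler form.

\subsubsection{The three properties}

\paragraph{Proof of (a).}
Let $C_n$ be a sequence in $P'\cap{\rm supp}\,\omega^k$. Passing to a subsequence, choose points $x_n\in C_n$ converging to a point $x$, and let $\Gamma$ be the level curve through~$x$. If $\Gamma$ is regular, then $C_n\to\Gamma$ in $P$, as required. If $\Gamma$ is an extremum, then $C_n$ eventually lies in a collar, which is impossible.

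In the remaining case $\Gamma$ meets $Z$. Either $x\in Z$, or $x$ lies on an arc of $\Gamma$ that ends in $Z$, and the circles $C_n$ follow every compact part of this arc. In both cases the distance from $C_n$ to $Z$ tends to zero. For large $n$ the circle $C_n$ therefore meets $O'$, and so lies in one of the sets~\eqref{Eq:cones}. Moreover $\min|t_i|\to0$, hence $\max|t_i|\to0$. Then $C_n$ eventually lies in a corner, which is impossible.

\paragraph{Proof of (b).}
The critical set $\Sigma=M_{\min}\cup M_{\max}\cup Z$ is the transverse zero locus of a section of $T^*\cong T$. At the extrema its orientation agrees with that of $B$, since the Hessian has positive determinant there. Therefore
\begin{equation}\label{Eq:critical}
e_k[B]=\int_Ee^{k+1}=\int_\Sigma e^k.
\end{equation}
Near $Z$, the two directions of $\ell_-$ form a bisection of the circle bundle of directions in $T$. Compute the last integral with a connection that agrees near $Z$ with the flat connection of this bisection. We obtain
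$$
e_k[B]=I_{\min}+I_{\max},
$$
where $I_{\min}$ and $I_{\max}$ are the relative Euler numbers over $M_{\min}$ and $M_{\max}$ (Remark~\ref{Rem:relative}). The bisection given by $\ell_+$ is homotopic to this one, by rotation through a right angle, and yields the same numbers.

Take $r$ so small that the circles of $H_{\min}$ miss the closures of the small saddle boxes, are too small to contain a long arc of a small birth-death box, and are star-shaped around their minima in normal coordinates. Radial projection identifies the tautological bundle over $H_{\min}$ with the bundle of directions over $M_{\min}$, preserving the orientation of the circles.

Outside a compact subset of $H_{\min}$ the circles meet $O'$. Each of them is then an oval, marked at its two points of $R_+$ with equal masses. The arc $R_+$ is tangent to $\ell_-$ at the minimum. So, for $r$ small enough, the two marks project to directions within an angle $\pi/4$ of the two directions of $\ell_-$, and the two bisections are homotopic. By Remark~\ref{Rem:relative},
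$$
\int_{H_{\min}}\omega^k=I_{\min}.
$$
The same argument applies to the maxima, except that radial projection now reverses the orientation of the circles. This changes the sign of the Euler form, so $\int_{H_{\max}}\omega^k=(-1)^kI_{\max}$.

\paragraph{Proof of (c).}
For small $\delta$ all the circles of $\Delta_{s,C}$ meet $O'$. The normalized total masses of the groups define a map $p=(p_0,\dots,p_{2k})$ from $\Delta_{s,C}$ to the standard simplex $\Delta$. The marks in the $i$th group correspond to the passages of $C$ by $z_i$. By Lemma~\ref{Lem:groups},
$$
\omega^k=(-1)^k\,k!\,\sigma(C)\,dp_1\wedge\dots\wedge dp_{2k}.
$$
The integral of $dp_1\wedge\dots\wedge dp_{2k}$ over $\Delta$ is $1/(2k)!$. It remains to show that $p$ has degree~$1$.

Put $\tau_i=|t_i|/\delta$ and $\tau_*=\max\tau_i$. Let $\Delta'\subset\Delta_{s,C}$ be a closed concentric simplex, so large that $\tau_*\geq2\min\tau_i$ outside its interior. There $p_i=0$ whenever $\tau_i=\tau_*$, so $p$ takes its values in $\partial\Delta$. The map $q\colon\partial\Delta'\to\partial\Delta$ given by
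$$
q_i=\frac{\tau_*-\tau_i}{\sum_j(\tau_*-\tau_j)}
$$
also satisfies $q_i=0$ whenever $\tau_i=\tau_*$. Hence the linear homotopy from $p$ to $q$ on $\partial\Delta'$ stays in $\partial\Delta$. With $n=2k+1$ we have
$$
q_i-\frac1n=-\frac{\tau_i-1/n}{n\tau_*-1}.
$$
Thus, up to radial projection, $q$ is the antipodal map of the sphere $S^{2k-1}$, which has degree~$1$. \qed

\section{The classes that can be counted}

The ``if'' parts of Theorem~\ref{Thm:only} are Theorems~\ref{Thm:all} and~\ref{Thm:odd}. We now prove the ``only if'' parts.

\subsection{Stable characteristic classes}

Call a section of a surface bundle {\em framed} if $T$ is trivialized along it. We use two known facts. There is a number $h\geq2$, depending on $k$, such that the following holds in every genus $\geq h$.

\begin{itemize}
\item[(S1)] In degrees $\leq2k$, the ring of rational characteristic classes of oriented surface bundles is the polynomial ring $\Q[e_1,e_2,\dots]$. The same is true for bundles with a framed section. (Harer~\cite{Harer}, Madsen and Weiss~\cite{MW}.)
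\item[(S2)] Consider bundles with two disjoint sections, the second of which is framed, and let $L$ be the restriction of $T$ to the first section. Then $e(L)^k$ is a nonzero rational characteristic class. (Looijenga~\cite{Loo}.)
\end{itemize}

We set $g_0=2h$ and let $g\geq g_0$. Both proofs rest on the following consequence of the finiteness requirement: {\em if an admissible family contains infinitely many level curves equivalent to $\Gamma$, then a counting rule assigns zero to~$\Gamma$.} In particular, it assigns zero to all regular curves.

A {\em product piece} is a trivial bundle $B\times S$, where $S$ is a compact connected oriented surface with boundary. We equip it with a function independent of $b$: a Morse function on $S$ with distinct critical values, equal to $1$ on the boundary, with positive outward derivative there. If a function equals $|v|^2$ near the unit disc bundle around a framed section, we can remove the discs and glue a boundary component of a product piece in their place.

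\subsection{Proof of Theorem~\ref{Thm:only}(a)}

By (S1) we have $c=Q(e_1,\dots,e_k)$, where $Q(x_1,\dots,x_k)$ is a polynomial of weighted degree $k$, the variable $x_i$ having weight $i$. Suppose that an ambient rule computes~$c$.

Let $0<j<k$. Take any two bundles $E',E''$ of genus $h$ with framed sections, over closed oriented manifolds $B',B''$ of dimensions $2j$ and $2k-2j$. By Proposition~\ref{Prop:exist}, applied with $j$ and $k-j$ in place of $k$, they carry admissible functions equal to $|v|^2$ near the sections. Remove the discs around the sections, pull both bundles back to $B=B'\times B''$, and join them by a product piece of genus $g-2h$ with two boundary circles.

We obtain a family of genus $g$. The gluing circles are regular level curves, so every level curve lies in one of the three pieces. It contains at most $2k-1$ critical points, and the family is admissible.

Each piece is constant along $B'$ or along $B''$. Hence every level curve is ambiently equivalent to infinitely many others, and $c[B]=0$. The classes $e_i$ with $i\geq1$ are additive under this gluing~\cite{Miller,Morita}, so
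$$
Q\bigl(e_1(E')+e_1(E''),\dots,e_k(E')+e_k(E'')\bigr)[B'\times B'']=0.
$$
This holds for all $E'$ and $E''$. By (S1) and Thom's theorem~\cite{Thom}, the part of $Q(x'+x'')$ of bidegree $(j,k-j)$ vanishes. Since $j$ is arbitrary, $Q(x'+x'')=Q(x')+Q(x'')$. So $Q$ is linear, and $c$ is a multiple of~$e_k$. \qed

\subsection{Proof of Theorem~\ref{Thm:only}(b)}

By part (a) we may assume that an intrinsic rule computes $e_k$. By (S2) and Thom's theorem, there is a bundle of genus $h$ over a closed oriented $2k$-manifold $B$, with two sections as in (S2), such that
$$
a=e(L)^k[B]\neq0.
$$
Choose an admissible function $F$ equal to $|v|^2$ near the unit disc bundles $U_1,U_2$ around the two sections. Let $X$ be the complement of their interiors. Let $X_j$ be $X$ with a product piece of genus $j$ glued in place of~$U_2$. A bar over a piece will mean that we reverse the orientation of its fibers and replace $F$ by $2-F$.

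Gluing along the boundary of $U_1$, where $F=1$, we form three admissible families of genus~$g$:
$$
E^{(1)}=U_1\cup X_{g-h},\qquad
E^{(2)}=\overline{X}_{g-h}\cup\overline{U}_1,\qquad
E^{(3)}=\overline{X}_0\cup X_{g-2h}.
$$

The disc bundles and the product pieces are locally constant over $B$, together with their functions. So the rule assigns zero to all their level curves. The remaining pieces are $X$, which occurs once in $E^{(1)}$ and once in $E^{(3)}$, and $\overline X$, which occurs once in $E^{(2)}$ and once in $E^{(3)}$. Since the rule is intrinsic,
$$
e_k(E^{(1)})[B]+e_k(E^{(2)})[B]-e_k(E^{(3)})[B]=0.
$$

Now compute the left-hand side by~\eqref{Eq:critical}. Every component of the critical set lies inside one piece. The contributions of $X$ and of $\overline X$ cancel. The product pieces contribute zero, because $T$ is trivial along their critical sets. The piece $U_1$ contributes $a$, and $\overline U_1$ contributes $(-1)^ka$. Hence $(1+(-1)^k)\,a=0$, and $k$ is odd. \qed

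\section{Appendix: sample computations}

A special curve is a directed graph with two incoming and two outgoing edges at each vertex. The two values of $s_i$ give the two ways of matching the incoming edges with the outgoing ones at $z_i$. We record a complete circle by the cyclic word of the saddles it passes.

\subsection{Curves with a loop}

Suppose that $\Gamma$ has a loop at $z_i$. Changing $s_i$ either splits off the loop as a separate circle, which is not complete, or inserts it into the other circle passing by $z_i$. On that circle one passage is replaced by two consecutive ones, which does not change $\sigma$. The states cancel in pairs, and $w^\circ(\Gamma)=0$.

\subsection{Doubled cycles}

Let $\Theta_k$ have two edges from $z_i$ to $z_{i+1}$ for every $i$ modulo $2k+1$. Assume that this numbering is positive and that the state $(-1,\dots,-1)$ has two circles. There are two kinds of states.

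\begin{itemize}
\item The $2^{2k}$ states with $s_0\cdots s_{2k}=-1$ have two circles. Each has the word $0\,1\cdots2k$, so $\sigma=1$.
\item The $2^{2k}$ states with $s_0\cdots s_{2k}=1$ have one circle, with the same word repeated twice. In the proof of Lemma~\ref{Lem:groups} we then have $a_{ij}=\frac12$ for all $i<j$, so $\sigma=2^{-k}$.
\end{itemize}

For odd $k$ this gives
$$
w^\circ(\Theta_k)=\frac{k!}{(2k)!}\,2^{2k}\,(2^{-k}-2)=-\frac{2^{k+1}-1}{(2k-1)!!}.
$$
The values for $k=1,3,5$ are $-3$, $-1$ and $-\frac1{15}$.

Now let $k$ be arbitrary. Suppose that one circle of the state $(-1,\dots,-1)$ bounds a disc on its left, and that no other component of the complement of $\Theta_k$ in the fiber is a disc. After we contract this disc, the remaining $2k+1$ edges freely generate a subgroup of the fundamental group of the fiber. Every other circle of every state runs through some of these edges, each at most once, and so has $\eps=0$. The boundary of the disc occurs in one state only. Therefore
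$$
w(\Theta_k)=(-1)^k\frac{k!}{(2k)!}.
$$

\subsection{The case $k=1$}

A special curve without loops is a triangle with doubled sides. The two edges of each side are either parallel on all three sides or opposite on all three.

If they are parallel, the graph is $\Theta_1$ and $w^\circ=\pm3$.

If they are opposite, one state has two complete circles, with words $012$ and $021$, whose contributions cancel. Up to renumbering, every other complete circle has the word $012021$ or $1202$, for which $\sigma=0$. So $w^\circ=0$.

Thus $e_1[B]$ is three times the algebraic number of curves of type $\Theta_1$. This is the type ${\rm III}^8$ of~\cite{SY1}, and the result agrees with the signature formula.

\end{document}
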